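\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}

\title[Factorization of Darboux transformations on the superline]{Darboux transformations on the superline, supertraces, and factorization up to a polynomial}
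\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16S32; secondary: 58C50, 37K35}
\keywords{Darboux transformation, intertwining relation, superline, matrix polynomial, supertrace}

\begin{document}

\begin{abstract}
We study Darboux transformations (DTs) $ML=L_1M$ of a monic differential operator $L$ on the superline. Li, Shemyakova and Voronov stated that all of them are compositions of first-order DTs. We show that this is true exactly when $L$ has even order and no parameters are allowed, and we prove a factorization theorem that holds for all $L$ and all analytic parameters. After a finite extension of constants and multiplication of $M$ by a polynomial in $L$, which does not change $L_1$, every DT becomes a composition of DTs of order one if $L$ is even, and of order at most two if $L$ is odd. The degree of the polynomial is at most linear in the order of $M$, and for even $L$ this growth is optimal. Over a Grassmann algebra, we determine by explicit conditions on supertraces when the extension is needed and when first-order factors suffice.
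\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the factorization of Darboux transformations on the superline, the supermanifold with one even coordinate $x$ and one odd coordinate $\xi$. Differential operators are expanded in powers of $D=\p_\xi+\xi\p$, where $\p=\p_x=D^2$, and the words `order' and `monic' refer to this expansion. A \emph{Darboux transformation} (DT) $L\to L_1$ between monic operators of order $n\geq1$ is a monic operator $M$ such that
\begin{equation}\label{eq.int}
ML=L_1M\,.
\end{equation}
It is \emph{elementary} if $M$ has order one. The coefficients may depend on even and odd parameters, which generate an algebra of constants $\La$.

The main theorem of Li, Shemyakova and Voronov~\cite[\S5]{LSV}, first given in~\cite{HSV}, asserts that every DT is a composition of elementary ones. Its proof begins by choosing an invertible eigenfunction of $L$ in $\Ker M$. Such a function must exist if there is an elementary first factor, but in general it does not exist. Here are two examples, both with $L_1=L$.
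\begin{itemize}
\item Let $L=D^3$ and $M=\p-1$. The eigenvalue would be an odd constant, with square zero, whereas $L^2=1$ on $\Ker M$.
\item Let $L=\p^2$ and $M=\p-1+\gamma\xi$, with $\gamma\neq0$ an odd constant. On $\Ker M$ we have $L\f=(1-2\gamma\xi)\f$, and $1-2\gamma\xi$ is not a constant.
\end{itemize}
These examples are typical. The assertion holds for a given $L$ if and only if $n$ is even and $\La=\CC$, and for $\La\neq\CC$ every $L$ has irreducible DTs of arbitrarily high order (Theorem~\ref{thm.literal}). The super Wronskian formulas of~\cite{LSV}, and the description of DTs by invariant subspaces, are not affected.

Our main result is that factorization nevertheless holds in full generality, in the following form. Put $H=L$ for even $n$ and $H=L^2$ for odd $n$. If $p$ is a monic polynomial with even constant coefficients, then $Mp(H)$ is a DT with the same source and target as $M$. We prove that \emph{for every DT $M$ there are a finite extension of $\La$ and a polynomial $p$ such that $Mp(H)$ is a composition of elementary DTs if $n$ is even, and of DTs of order at most two if $n$ is odd} (Theorem~\ref{thm.main}). Thus every Darboux transform of an operator of even order can be reached from it by elementary steps. For $M$ of order $r$ we get $\deg p\leq 3^n\lceil r/n\rceil$, whatever $\La$ is. For every even $n$ there are examples requiring $\deg p\geq r/2$ (Theorem~\ref{thm.lower}). So the growth in $r$ is the right one; we do not determine the best constant.

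For finite-dimensional $\La$, in particular for Grassmann algebras, we also find all the obstructions. They involve the supertraces of the powers of $L$ on $\Ker M$. Theorem~\ref{thm.crit} says exactly when no extension of $\La$ is needed, and Theorem~\ref{thm.odd} says exactly when elementary factors suffice for odd $n$.

Let us recall the earlier work. On the ordinary line, factorization of DTs was proved for the Sturm--Liouville operator in~\cite{VS,BS} and for all operators in~\cite{AMS}. Elementary DTs on the superline and their iterations are due to Liu~\cite{Liu} and Liu and Ma\~nas~\cite{LM}; see also Li and Nimmo~\cite{LN}. For matrix Schr\"odinger operators, Sokolov~\cite{Sok} found irreducible intertwining operators of every order. He also studied when a polynomial in the Hamiltonian can be removed from an intertwining operator. We insert such a polynomial instead.

Several algebraic ideas are borrowed. Almkvist~\cite{Alm} showed that the characteristic polynomial determines the class of an endomorphism over a commutative ring in the Grothendieck group, and Grayson~\cite{Gr} approached this by inverting monic polynomials. These results are the model for Theorem~\ref{thm.crit}. For even $n$ our invariant is the logarithmic derivative of the characteristic function $\Ber(z-A)$, studied by Khudaverdian and Voronov~\cite{KV}. For odd $n$ it is built from the invariants of odd matrices studied by Shander~\cite{Sh}.

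\section{Kernels of differential operators on the superline}

We work in the complex analytic category, near a point of the space of parameters. Thus $\La=\La_0\oplus\La_1$ is a \emph{local analytic superalgebra}: a non-zero quotient of $\CC\{t_1,\dots,t_a\}[\eta_1,\dots,\eta_b]$, with odd $\eta_i$, by a homogeneous ideal. Grassmann algebras are examples. Let $\m$ be the maximal ideal and $\m_0=\m\cap\La_0$. A bar denotes \emph{reduction} modulo $\m$.

An \emph{extension} is an injective homomorphism $\La\to\La'$ of such algebras. It is \emph{finite}, or \emph{free}, if $\La'$ is so as a $\La$-module. We use the standard consequence of Hensel's lemma that a commutative superalgebra finite over $\La$ is a product of local analytic ones (apply the commutative theory~\cite{GR} to the even parts).

Functions depend on $\xi$, on the parameters, and holomorphically on $x$ near a closed disc. As in~\cite{LSV}, we need to divide by non-zero functions of $x$, so we allow the disc to be replaced, finitely many times, by a smaller one. We write $\ev f\in\La$ for the value of $f$ at $\xi=0$ and at a chosen point of the disc. Constants act on functions from the right, so that all operators are $\La$-linear without signs. A monic operator of order $r$ is assumed to have the parity of $r$. Put
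\[
\rho(r)=\lceil r/2\rceil\,\big|\,\lfloor r/2\rfloor\,.
\]

We recall the following facts from~\cite[\S\S2,\,4]{LSV}. Let $M$ be monic of order $r$. It is not a zero divisor, one can divide by it with a remainder, and it is a product of monic first-order operators. The map
\begin{equation}\label{eq.jets}
\Ker M\to\La^r,\qquad f\mapsto(\ev D^jf)_{0\leq j<r}\,,
\end{equation}
is bijective. Hence $\Ker M$ is free of rank $\rho(r)$, and any homogeneous basis $\f_0,\dots,\f_{r-1}$ has linearly independent reductions and an invertible Wro\'nski matrix $(D^i\f_j)$. In particular, an operator annihilating $\Ker M$ is divisible by $M$ from the right. It also follows from~\eqref{eq.jets} that, for monic $M'$, the sequence
\begin{equation}\label{eq.exact}
0\to\Ker M\to\Ker M'M\xrightarrow{\,M\,}\Ker M'\to0
\end{equation}
is exact. The map $M$ here shifts parity by $r$.

\begin{lemma}\label{lem.wr}
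Let $\f_0,\dots,\f_{r-1}$ be functions of alternating parities, with $\f_0$ even, whose reductions are linearly independent over $\CC$. Then they form a basis of $\Ker M$ for a unique monic $M$ of order $r$. This $M$ is a DT of $L$ if and only if $L(\Ker M)\subset\Ker M$.
\end{lemma}
\begin{proof}
The reductions have the form $f_i(x)$ and $\xi g_j(x)$. Modulo $\m$ and $\xi$, the Wro\'nski matrix is the direct sum of the ordinary Wro\'nski matrices of the $f_i$ and of the $g_j$. So it is invertible on a smaller disc, and the equations $M\f_j=0$ determine $M$. The $\f_j$ form a basis by~\eqref{eq.jets}. Finally, \eqref{eq.int} holds for some $L_1$ exactly when $ML$ annihilates $\Ker M$.
\end{proof}

From now on $L$ is monic of order $n\geq 1$. Let $R=\La[z]$, where $z$ has the parity of $n$ and commutes with all of $\La$ \emph{without signs}. Functions form a graded right $R$-module by $fz=Lf$. Put
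\[
(w,H,N)=(z,L,n)\ \text{ for even }n,\qquad (w,H,N)=(z^2,L^2,2n)\ \text{ for odd }n.
\]
So $w$ acts as the even operator $H$ of order $N$. Let $S$ be the set of monic polynomials in $\La_0[w]$. If $M$ and $M'$ are successive DTs, then~\eqref{eq.exact} is a sequence of $R$-modules.

By a \emph{module} we mean a graded right $R$-module that is free of finite rank over $\La$. A \emph{filtration} is a finite chain of graded $R$-submodules whose successive quotients are modules in this sense. A module of rank $1|0$ or $0|1$ is called a \emph{line}. The next lemma is what the inductive argument of~\cite{LSV} gives.

\begin{lemma}\label{lem.flag}
A DT $M$ is a composition $M_l\cdots M_1$ of DTs $M_i$ of orders $r_i$ if and only if $\Ker M$ has a filtration $0=V^0\subset\dots\subset V^l=\Ker M$ with $V^i$ of rank $\rho(r_1+\dots+r_i)$. Then $\Ker M_i\cong V^i/V^{i-1}$ up to a shift of parity.
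\end{lemma}
\begin{proof}
Given the composition, put $V^i=\Ker(M_i\cdots M_1)$ and use~\eqref{eq.exact}. Conversely, a basis of $V^i$ extends to a basis of $\Ker M$, so by Lemma~\ref{lem.wr} it spans the kernel of a DT $P_i\colon L\to L_i$. We have $P_i=M_iP_{i-1}$ with $M_i$ monic, and
$M_iL_{i-1}P_{i-1}=P_iL=L_iM_iP_{i-1}$. Now cancel $P_{i-1}$.
\end{proof}

In particular, factorizations into elementary DTs correspond to filtrations by lines whose parities alternate, the first line being even.

\section{Digression: matrix polynomials and their factorizations}

We consider square even matrices over $R$ whose rows and columns have alternating parities. They act from the left on columns. Such a matrix is \emph{monic of degree $k$} if it equals $w^kI$ plus terms of lower degree in $z$. A monic $1\times1$ matrix $h$ is called a \emph{monic scalar}. For even $n$ this means $h\in S$. For odd $n$ it means
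\[
h=f+\theta z,\qquad f\in S,\quad\theta\in\La_1[w],\quad\deg\theta<\deg f\,.
\]
By a \emph{triangular} matrix we mean an upper or lower triangular even matrix with monic scalars, of any degrees, on the diagonal.

Monic and triangular matrices are injective, and their cokernels are modules. The cokernel of a triangular matrix with diagonal entries $h_j$ has a filtration with quotients $R/h_jR$, where the generator has the parity of the $j$th row. For injective $g$ there is an exact sequence
\begin{equation}\label{eq.coker}
0\to\Coker g'\xrightarrow{\,g\,}\Coker gg'\to\Coker g\to0\,.
\end{equation}

\begin{lemma}\label{lem.gauss}
Let $g$ be monic of size $l$ and degree $k$. Put $b=2$ for even $n$ and $b=3$ for odd $n$. There is $p\in S$ of degree $(b^{l-1}-1)k$ such that $pg$ is a product of triangular matrices.
\end{lemma}
\begin{proof}
For $l=1$ take $p=1$. For $l>1$ write $g=\left(\begin{smallmatrix}h&u\\ v&g'\end{smallmatrix}\right)$ with $h$ a scalar. Put $h^*=1$ for even $n$, and $h^*=f-\theta z$ for odd $n$. Then $q=hh^*$ equals $h$ or $f^2$. It lies in $S$ and has degree $(b-1)k$. We have
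\[
qg=\begin{pmatrix}h&0\\ v&I\end{pmatrix}
\begin{pmatrix}1&0\\0&g''\end{pmatrix}
\begin{pmatrix}q&h^*u\\0&I\end{pmatrix},\qquad g''=qg'-vh^*u\,.
\]
The matrix $g''$ is monic of size $l-1$ and degree $bk$. Take $p=qp''$, where $p''$ is the polynomial given for $g''$ by induction.
\end{proof}

\begin{lemma}\label{lem.roots}
Over some finite extension of $\La$, a given monic scalar $h$ is a product of monic scalars of degree one. For even $n$ the extension can be chosen free.
\end{lemma}
\begin{proof}
It suffices to split off one factor. For even $n$, take a local factor of the algebra $\La[\la]/(h(\la))$.

Let $n$ be odd and let $h=f+\theta z$ have degree $d\geq1$. We look for a right factor $\ell=w-\la+\tau z$, with $\la$ even and $\tau$ odd. Modulo the left ideal generated by $\ell$,
\[
w^j\equiv(\la-\tau z)^j=\la^j-j\la^{j-1}\tau z,\qquad zw^j\equiv\la^jz-j\la^j\tau\,.
\]
Therefore $h\equiv v+uz$, where
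\[
v=f(\la)-\la\theta'(\la)\tau,\qquad u=\theta(\la)-f'(\la)\tau\,.
\]
Treat $\la$ and $\tau$ as indeterminates. Since $v$ is monic of degree $d$ in $\la$, the algebra $\La[\tau,\la]/(v)$ is finite and free over $\La$. So is any of its local factors $B$. We have $B/\m B=\CC[\tau,\la]/(\la-a)^\mu$, where $a$ is a root of $\bar f$ of multiplicity $\mu$. The image $-\bar f'(\la)\tau$ of $u$ in this quotient is non-zero. Hence $u$ belongs to a basis of $B$ over $\La$.

On the other hand, $u$ is odd, so $u^2=0$. If $c\in\La\cap uB$, then $uc=0$, and so $c=0$. Thus $B/uB$ is a finite extension of $\La$. Over it $h=h_1\ell$ with $h_1$ monic of degree $d-1$.
\end{proof}

We now introduce an invariant. Let $V$ be a module with a homogeneous basis $\f_j$, and define the matrix $A$ by $\f_jz=\sum_i\f_iA_{ij}$. It has the parity of $n$. In this convention the supertrace of an odd matrix is the sum of its diagonal entries, as in~\cite[\S1.2]{Sh}.

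\begin{de}
The \emph{trace series} of $V$ is
\[
\Theta_V=\sum_{k\geq0}\frac{\str A^k}{w^{k+1}}\quad(n\text{ even}),\qquad
\Theta_V=\sum_{k\geq0}\frac{\str A^{2k+1}}{(2k+1)\,w^{k+1}}\quad(n\text{ odd}).
\]
A series in $w^{-1}$ is \emph{split} if it is a finite sum $\sum_i\tau_i/(w-\la_i)$ with $\la_i\in\La_0$, where $\tau_i\in\ZZ$ for even $n$ and $\tau_i\in\La_1$ for odd $n$.
\end{de}

The trace series does not depend on the basis, and it is additive in filtrations.

\begin{lemma}\label{lem.theta}
\emph{(i)} The trace series of a line is split. For odd $n$, so is that of a module of rank $1|1$.

\emph{(ii)} Let $V=R/hR$, with $h$ a monic scalar and the generator of parity $\pi$. Then $\Theta_V=(-1)^\pi h'/h$ for even $n$, and $\Theta_V=-\theta/f$ for odd $n$.
\end{lemma}
\begin{proof}
(i) For a line with eigenvalue $\la$ the series is $\pm1/(w-\la)$ if $n$ is even, and $\la/w$ if $n$ is odd. Now let $A=\left(\begin{smallmatrix}\alpha&b\\c&\delta\end{smallmatrix}\right)$, with $\alpha,\delta$ odd and $b,c$ even. Every monomial in $\str A^{2k+1}$ contains an odd number of factors $\alpha,\delta$, and it vanishes unless this number is one. Hence $\str A^{2k+1}=(2k+1)(\alpha+\delta)(bc)^k$ (compare~\cite[\S2.2]{Sh}), and $\Theta_V=(\alpha+\delta)/(w-bc)$.

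(ii) Both sides turn products of monic scalars into sums. For the left side this follows from~\eqref{eq.coker}. For the right side with odd $n$, use
\[
(f_1+\theta_1z)(f_2+\theta_2z)=(f_1f_2+\theta_1\theta_2w)+(\theta_1f_2+f_1\theta_2)z
\]
and the fact that $\theta_1f_2+f_1\theta_2$ annihilates $\theta_1\theta_2$. By Lemma~\ref{lem.roots} we may therefore assume that $h$ has degree one. Then the formulas in (i) apply: for $h=w-\la+\tau z$ the matrix in the basis $1,z$ is $\left(\begin{smallmatrix}0&\la\\1&-\tau\end{smallmatrix}\right)$.
\end{proof}

\begin{lemma}\label{lem.split}
Let $\La$ be finite-dimensional. Consider a finite sum
\begin{equation}\label{eq.pf}
\Theta=\sum_{a\in\CC}\ \sum_{k\geq0}\frac{c_{a,k}}{(w-a)^{k+1}}\,,
\end{equation}
where the $c_{a,k}\in\La$ have the parity of $n$, and $c_{a,0}\in\ZZ$ if $n$ is even. Then $\Theta$ is split if and only if $c_{a,k}\in\m_0^k\La$ for all $a$ and all $k\geq1$.
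\end{lemma}
\begin{proof}
For $\nu\in\m_0$ we have $\tau/(w-a-\nu)=\sum_k\tau\nu^k/(w-a)^{k+1}$, so the condition is necessary.

Conversely, split series form an additive group, which contains the terms of~\eqref{eq.pf} with $k=0$. We show by descending induction on $k\geq1$ that it contains $c/(w-a)^{k+1}$ for every $c\in\m_0^k\La$ of the parity of $n$. For large $k$ we have $\m_0^k=0$. By polarization, $c$ is a sum of elements $k\tau\nu^k$ with $\nu\in\m_0$, where $\tau=1$ for even $n$ and $\tau\in\La_1$ for odd $n$. (Complex factors are absorbed into $\nu$.) Now
\[
\sum_{\zeta^k=1}\frac{\tau}{w-a-\zeta\nu}-\frac{k\tau}{w-a}=\sum_{j\geq1}\frac{k\tau\nu^{jk}}{(w-a)^{jk+1}}\,.
\]
The left side is split, and the terms with $j\geq2$ are split by induction.
\end{proof}

\section{Expression of a kernel via a matrix polynomial}

Give the basis vector $e_j$ of $R^n$, $0\leq j<n$, the parity of $j+n$.

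\begin{theorem}\label{thm.matrix}
Let $M$ be a DT of $L$ of order $kN$. There is a monic matrix $g$ of size $n$ and degree $k$ such that, over any extension of $\La$ and for any $p\in S$ over that extension,
\[
\Ker\bigl(Mp(H)\bigr)\cong\Coker(pg)\,.
\]
\end{theorem}
\begin{proof}
To a function $f$ assign the column $Jf\in\La((z^{-1}))^n/R^n$ with entries
\[
(Jf)_j=\sum_{l\geq0}\ev(D^jL^lf)\,z^{-l-1},\qquad0\leq j<n\,.
\]
The map $J$ is $R$-linear and preserves parity.

The operators $D^iL^l$ with $0\leq i<n$ are monic, and there is exactly one of each order. So every operator is a unique combination of them, with functions as left coefficients. Expanding $D^jM$ and evaluating the coefficients, we get
\begin{equation}\label{eq.expand}
\ev(D^jMf)=\sum_{i,l}C^{(l)}_{ji}\ev(D^iL^lf),\qquad C^{(l)}_{ji}\in\La\,.
\end{equation}
Put $d=kN/n$, so that $z^d=w^k$. Since $D^jM$ is monic of order $nd+j$, we have $C^{(l)}=0$ for $l>d$, and $C^{(d)}$ is lower triangular with ones on the diagonal. The element $C^{(l)}_{ji}z^l$ has the parity of $i+j$. Hence
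\[
g=(C^{(d)})^{-1}\sum_lC^{(l)}z^l
\]
is monic of degree $k$.

Let $f\in\Ker M$. Applying~\eqref{eq.expand} to $f,Lf,L^2f,\dots$ gives $gJf=0$, that is, $Jf\in g^{-1}R^n/R^n$. The equation $gv=0$ for $v=\sum v_lz^{-l-1}$ is a recurrence in which $v_0,\dots,v_{d-1}$ are arbitrary and determine the rest. For $v=Jf$ these $nd$ constants are related to the initial data~\eqref{eq.jets} by an invertible triangular substitution. Thus $J$ is an isomorphism
\begin{equation}\label{eq.J}
\Ker M\to g^{-1}R^n/R^n,
\end{equation}
and multiplication by $g$ identifies the target with $\Coker g$. Replacing $M$ by $Mp(H)$ replaces $g$ by $pg$. The construction commutes with extensions.
\end{proof}

Write $\Theta_M$ for the trace series of $\Ker M$. Taking $M=1$ in the theorem gives $\Ker p(H)\cong R^n/pR^n$, whose trace series is zero by Lemma~\ref{lem.theta}(ii). So by~\eqref{eq.exact}, for a DT $M$ of any order,
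\begin{equation}\label{eq.stable}
\Theta_{Mp(H)}=\Theta_M\,.
\end{equation}

\begin{coro}\label{cor.real}
Let $g$ be monic of degree $s$, of size $2$ if $n$ is even and of size $1$ if $n$ is odd. Then every monic $L$ of order $n$ has a DT of order $2s$ whose kernel is isomorphic to $\Coker g$.
\end{coro}
\begin{proof}
Let $l$ be the size of $g$. The module $\Coker g\cong g^{-1}R^l/R^l$ has rank $s|s$. It is finite over $\La_0$, so it is annihilated by some $p\in S$. It therefore lies in $p^{-1}R^n/R^n$, which~\eqref{eq.J} identifies with $\Ker p(H)$. Choose in it the basis whose initial coefficients are the unit vectors. The corresponding functions have independent reductions, and Lemma~\ref{lem.wr} applies.
\end{proof}

\section{Darboux transformations. Factorization theorems}

\begin{de}
A DT of an operator of order $n$ is \emph{basic} if it has order one, or if $n$ is odd and it has order two.
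\end{de}

Any factorization $L=Q_n\cdots Q_1$ into monic first-order operators is a chain of elementary DTs from $L$ to itself. Indeed, $Q_1L=(Q_1Q_n\cdots Q_2)Q_1$, and one continues cyclically. All the eigenvalues in this chain are zero. This lets us adjust the order of a DT.

\begin{lemma}\label{lem.pad}
Let $M\colon L\to L_1$ have order $r$, and put $k=\lceil r/N\rceil$. There are compositions $P$ and $P'$ of elementary DTs with zero eigenvalues such that $PM$ is a DT of order $kN$ and $P'PM=MH$. Moreover $\Theta_{PM}=\Theta_M+c/w$, where $c\in\ZZ$, and $c=0$ for odd $n$.
\end{lemma}
\begin{proof}
Write $L_1^{N/n}$ as a chain of $N$ elementary DTs as above. Let $P$ consist of its first $kN-r$ steps (possibly none) and $P'$ of the others. Then $P'PM=L_1^{N/n}M=MH$. The module $\Ker PM/\Ker M$ has a filtration by lines on which $z=0$, which gives the last claim.
\end{proof}

The next lemma removes the requirement that parities alternate.

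\begin{lemma}\label{lem.alt}
Let $n$ be even and let $M$ be a DT of order $kn$. Suppose that $\Ker M$ has a filtration by lines, of any parities. Then $Mq(L)$ is a composition of elementary DTs for some monic $q\in\CC[z]$ of degree $k$.
\end{lemma}
\begin{proof}
Choose $q$ with distinct roots $a_i$, none of which is an eigenvalue of $z$ on the reduction of $\Ker M$. Then $q(L)$ is invertible on $\Ker M$, and~\eqref{eq.exact} gives
\[
\Ker\bigl(Mq(L)\bigr)=\Ker M\oplus\bigoplus_i\Ker(L-a_i)\,.
\]
The second summand is a direct sum of $kn/2$ even and $kn/2$ odd invariant lines. Follow the filtration of $\Ker M$. After each even line insert one of these odd lines, and before each odd line insert one of these even lines. The resulting filtration is alternating, so Lemma~\ref{lem.flag} applies.
\end{proof}

\begin{theorem}\label{thm.main}
Let $L$ be monic of order $n\geq1$ over a local analytic superalgebra $\La$, and let $M\colon L\to L_1$ be a DT of order $r\geq1$. There are a finite extension $\La'$ of $\La$ and a monic $p\in\La'_0[w]$ with
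\[
\deg p\leq3^n\lceil r/n\rceil
\]
such that the DT $Mp(H)\colon L\to L_1$ is a composition of basic DTs over $\La'$. For even $n$ the extension can be chosen free.
\end{theorem}
\begin{proof}
Take $P,P',k$ from Lemma~\ref{lem.pad}, and let $g$ be the matrix of $PM$ given by Theorem~\ref{thm.matrix}. By Lemma~\ref{lem.gauss}, $p_1g$ is a product of triangular matrices for some $p_1\in S$ of degree $(b^{n-1}-1)k$. Apply Lemma~\ref{lem.roots} to all their diagonal entries in turn. Over the resulting extension, by~\eqref{eq.coker}, the module
\[
\Ker\bigl(PMp_1(H)\bigr)\cong\Coker(p_1g)
\]
has a filtration with quotients $R/\ell R$, where each $\ell$ is a monic scalar of degree one.

For odd $n$ these quotients have rank $1|1$. By Lemma~\ref{lem.flag}, $PMp_1(H)$ is a composition of DTs of order two; put $q=1$. For even $n$ the quotients are lines. By Lemma~\ref{lem.alt}, $PMp_1(H)q(H)$ is a composition of elementary DTs for some $q$ of degree $2^{n-1}k$.

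In both cases, composing with $P'$ gives $Mp(H)$ with $p=wp_1q$. Its degree is at most $3^{n-1}k$ for odd $n$ and at most $2^nk$ for even $n$.
\end{proof}

Next we determine when the extension is unnecessary. For the rest of this section, $\La$ is finite-dimensional.

Since $\m$ is nilpotent, every $p\in S$ divides a power of $\bar p\in\CC[w]$. By Lemma~\ref{lem.pad}, Theorem~\ref{thm.matrix}, Lemma~\ref{lem.gauss} and~\eqref{eq.stable}, $\Theta_M$ is a finite sum of series of the kind computed in Lemma~\ref{lem.theta}(ii). So it has a partial fraction expansion~\eqref{eq.pf}. For even $n$, the definition of $\Theta_M$ shows that $c_{a,k}$ is the supertrace of $(L-a)^k$ on the generalized $a$-eigenspace of $L$ in $\Ker M$. In particular, $c_{a,0}\in\ZZ$.

\begin{theorem}\label{thm.crit}
Let $\La$ be finite-dimensional. For a DT $M$ of $L$ the following are equivalent:
\begin{enumerate}
\item[(a)] for some $p\in S$, the DT $Mp(H)$ is a composition of basic DTs over $\La$ itself;
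\item[(b)] $\Theta_M$ is split;
\item[(c)] the coefficients of $\Theta_M$ in~\eqref{eq.pf} satisfy $c_{a,k}\in\m_0^k\La$ for all $a\in\CC$ and $k\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem.split} gives (b)$\Leftrightarrow$(c). Lemma~\ref{lem.flag}, Lemma~\ref{lem.theta}(i) and~\eqref{eq.stable} give (a)$\Rightarrow$(b).

Assume (b). By Lemma~\ref{lem.pad} we may suppose that the order of $M$ is divisible by $N$. Let $g$ be its matrix, and write $\Theta_M=\sum\tau_i/(w-\la_i)$. Put $\ell_i=w-\la_i$ for even $n$, and $\ell_i=w-\la_i-\tau_iz$ for odd $n$. Call an even $n\times n$ matrix over $R$ \emph{good} if it is injective and its cokernel has a filtration whose quotients are, up to parity, of the form
\begin{equation}\label{eq.good}
R/\ell_iR\qquad\text{or}\qquad R/(w-a)R,\quad a\in\CC\,.
\end{equation}
We shall prove that $pg$ is good for some $p\in S$. This gives (a), by Lemma~\ref{lem.flag} for odd $n$ and by Lemma~\ref{lem.alt} for even $n$.

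Let $K=R[S^{-1}]$; all monic scalars are invertible in $K$. Let $\Gamma$ be the set of even matrices $X$ over $K$ such that $pX$ is good for some $p\in S$. By~\eqref{eq.coker}, $\Gamma$ is closed under products. It contains the following matrices.
\begin{itemize}
\item The matrices $yI$, where $y$ lies in the group $\Sigma$ of ratios of elements of $S$. Indeed, every element of $S$ divides a monic polynomial over $\CC$.
\item The diagonal matrices whose entries are products of factors $(w-a)^{\pm1}$ and $\ell_i$, and also $\ell_i^{-1}$ if $n$ is even.
\item The even elementary matrices $e_{ij}(u)=I+uE_{ij}$, where $i\neq j$ and $u\in K$. Indeed, $qu\in R$ for some monic $q\in\CC[w]$, and $qe_{ij}(u)$ is triangular with $q$ on the diagonal.
\end{itemize}

Let $E\subset\Gamma$ be the group generated by the even elementary matrices, and write $X\sim Y$ if $X\in EY$. Invertible even diagonal matrices normalize $E$. We recall the identity behind Whitehead's lemma. Put $\omega(u)=e_{ij}(u)e_{ji}(-u^{-1})e_{ij}(u)$. In the positions $i,j$, for an even unit $u$,
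\[
\diag(u,u^{-1})=\omega(u)\omega(-1)=\omega(uz)\omega(-z)\,.
\]
The first expression shows that this matrix lies in $E$ when $i$ and $j$ have the same parity. The second shows it for opposite parities when $n$ is odd.

By Lemma~\ref{lem.gauss}, some $p_1g$ is a product of triangular matrices. Hence $p_1g\sim\Delta=\diag(h_0,\dots,h_{n-1})$, where $h_j$ is the product of their $j$th diagonal entries. By additivity and~\eqref{eq.stable}, $\Theta_M$ is the trace series of $\Coker\Delta$. It remains to show that $\Delta\in\Gamma$.

We shall use that every $u\in\Sigma$ can be written as $\bar u\,y^l$ with $y\in\Sigma$, for any given $l\geq1$. Indeed, $u/\bar u-1$ is a nilpotent rational function vanishing at infinity, so the binomial series for $(u/\bar u)^{1/l}$ terminates.

Let $n=2m$. Then $\Delta\sim\diag(u_0,u_1,1,\dots,1)$, where $u_0$ and $u_1$ are the products of the $h_j$ with even and with odd $j$. By Lemma~\ref{lem.theta}(ii), the logarithmic derivative of $u_0/u_1$ is $\Theta_M$. An element of $\Sigma$ with zero derivative equals $1$, so $u_0/u_1=\prod\ell_i^{\tau_i}$. Write $u_1=\bar u_1y^m$. Then
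\[
\Delta\sim y\cdot\diag\Bigl(\bar u_1\prod\ell_i^{\tau_i},\ \bar u_1,\ 1,\dots,1\Bigr)\in\Gamma\,.
\]

Let $n$ be odd. Then $\Delta\sim\diag(h,1,\dots,1)$, where $h=f+\theta z$ is the product of the $h_j$ in some order. Write $\prod\ell_i=f_1+\theta_1z$. Lemma~\ref{lem.theta}(ii) and additivity give $-\theta/f=\Theta_M=-\theta_1/f_1$. Therefore $h=u\prod\ell_i$ with $u=f/f_1\in\Sigma$. Write $u=\bar uy^n$. Then
\[
\Delta\sim y\cdot\diag\Bigl(\bar u\prod\ell_i,\ 1,\dots,1\Bigr)\in\Gamma\,.\qedhere
\]
\end{proof}

\begin{remark}
One can stay within the class of Grassmann algebras, at the cost of the bound on $\deg p$ and of freeness. The coefficients $c_{a,k}$ with $k\geq1$ lie in $\m$, and they vanish for $k$ greater than some $j$. Replace each generator of a Grassmann algebra $\La$ by a product of $2j+1$ new generators. This is an extension that sends $\m$ into $(\m'_0)^j\La'$, so (c) holds over $\La'$.
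\end{remark}

Finally, we determine when factors of order two can be avoided.

\begin{theorem}\label{thm.odd}
Let $\La$ be finite-dimensional, let $n$ be odd, and let $A$ be the matrix of $L$ on the kernel of a DT $M$. Then $Mp(L^2)$ is a composition of elementary DTs for some $p\in S$ if and only if $A$ is nilpotent and $\str A^{2k+1}=0$ for all $k\geq1$.
\end{theorem}
\begin{proof}
On a line, $w=0$ and the trace series has the form $\tau/w$. With~\eqref{eq.stable}, this proves that the conditions are necessary.

Assume that they hold. Lemma~\ref{lem.pad} preserves them, so we may suppose that $N$ divides the order of $M$. We have $\Theta_M=\tau/w$. By the previous proof, some $W=\Ker(Mp(H))$ has a filtration with the quotients~\eqref{eq.good}, where the only $\ell_i$ is $w-\tau z$.

By Hensel's lemma, write $p=p_0p_1$, with $\bar p_0$ a power of $w$ and $\bar p_1(0)\neq0$. Then $w$ is nilpotent on $\Ker(Mp_0(H))$ and invertible on the quotient of $W$ by it, which is $\Ker p_1(L_1^2)$. So $\Ker(Mp_0(H))$ is the generalized $0$-eigenspace of $w$ in $W$. Passing to this eigenspace is exact, and it removes the quotients with $a\neq0$. Hence $Mp_0(H)$ is a composition of DTs of order two whose kernels are $R/(w-\sigma z)R$, up to parity, with $\sigma\in\{0,\tau\}$.

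Let $B\colon L'\to L''$ be one of them. It suffices to show that $B(L')^2$ is a composition of elementary DTs, since the extra squares can be moved through the chain by~\eqref{eq.int}. As $L'$ is itself such a composition, it suffices to prove this for $B$ or for $BL'$.

The kernel of $B$ has a homogeneous basis $\f,\psi$ with $L'\f=\psi$ and $L'\psi=\psi\sigma$. If $\psi$ is even, then $B$ factorizes by Lemma~\ref{lem.flag}.

If $\psi$ is odd, choose an even $\chi\in\Ker L'$ with $\bar\chi\neq0$. The functions $\chi,\psi,\f$ have alternating parities. Their reductions are independent, because $\bar L'\bar\f=\bar\psi\neq0$. The initial segments of this sequence span invariant submodules. By Lemmas~\ref{lem.wr} and~\ref{lem.flag}, the three functions span the kernel of a composition of three elementary DTs. This composition has the form $QB$, where $\Ker Q$ is spanned by $B\chi$. Since $L''B\chi=0$, we have $L''=Q'Q$. By the observation preceding Lemma~\ref{lem.pad}, $Q'$ is a composition of elementary DTs. So is $BL'=L''B=Q'(QB)$.
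\end{proof}

The conditions of Theorem~\ref{thm.odd} are unchanged by extensions of $\La$.

\section{Examples of irreducible transformations}

We show that the polynomial, the extension and the second-order factors in Theorem~\ref{thm.main} are all needed. A DT is \emph{irreducible} if it is not a composition of two DTs of positive orders.

\begin{example}
Return to $L=\p^2$ and $M=\p-1+\gamma\xi$. This DT is irreducible. Its kernel is spanned by $e^x(1-\gamma\xi x)$ and $\xi e^x$, and the second function is an odd eigenfunction of $L$. The kernel of $ML$ has the basis
\[
1,\quad\xi e^x,\quad e^x(1-\gamma\xi x),\quad\xi,\quad x,\quad\xi x\,,
\]
in which parities alternate and $L$ is triangular. So $ML$ is a composition of six elementary DTs.
\end{example}

\begin{example}
Let $\La$ be the Grassmann algebra on $\beta,\gamma$, and let $n$ be even. By Corollary~\ref{cor.real}, every $L$ has a DT $M$ of order two with $A=\left(\begin{smallmatrix}0&\beta\\ \gamma&0\end{smallmatrix}\right)$. Here $\Theta_M=2\beta\gamma/w^3$ and $\m_0^2=0$. So no $Mp(L)$ is a composition of elementary DTs over $\La$. It is enough to adjoin $t$ with $t^2=\beta\gamma$, since then
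\[
\Theta_M=\frac1{w-t}+\frac1{w+t}-\frac2w\,.
\]
For odd $n$, take $\La=\CC[\beta]$ and $g=w^2+\beta z$. Then $\Theta_M=-\beta/w^2$ and $\m_0=0$, so an extension is again needed.
\end{example}

\begin{example}
For odd $n$, the operator $L_1$ itself may be out of reach of elementary steps. Let $\La=\CC$, $L=D^3$ and $\f=e^x+e^{\zeta x}$, where $\zeta=e^{2\pi i/3}$. The span of $\f$ and $L\f=\xi\f''$ is invariant, so it defines a DT $L\to L_1$. Applying~\eqref{eq.int} to odd functions gives
\[
L_1\bigl(\xi f(x)\bigr)=f'+\Bigl(\frac{\f}{\f''}-\frac{\f'}{\f}\Bigr)f\,.
\]
The coefficient in brackets has infinitely many poles in $\CC$. On the other hand, reduce modulo $\m$ any chain of elementary DTs starting at $D^3$, over any algebra of constants. Then $D^3$ is nilpotent on the kernel of the composition. This kernel consists of polynomials, so the chain ends at an operator with rational coefficients.
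\end{example}

The general situation is as follows.

\begin{theorem}\label{thm.literal}
Let $L$ be any monic operator of order $n\geq1$ over $\La$.
\begin{enumerate}
\item[(i)] If $\La=\CC$, every DT of $L$ is a composition of basic DTs.
\item[(ii)] If $n$ is odd, $L$ has an irreducible DT of order two.
\item[(iii)] If $\La\neq\CC$, then $L$ has an irreducible DT of order $2s$ for every $s\geq2$.
\end{enumerate}
Hence all DTs of $L$ are compositions of elementary ones if and only if $n$ is even and $\La=\CC$.
\end{theorem}
\begin{proof}
(i) For even $n$, triangularize $z$ on the even and odd parts of $\Ker M$ separately, and interleave the two flags.

Let $n$ be odd. If $z\neq0$ on a module, there is a homogeneous $\f$ with $\f z\neq0$ and $\f z^2\in\CC\f$. Indeed, take an eigenvector of $z^2$ with a non-zero eigenvalue or, if $z$ is nilpotent, an element of $\Ker z^2$ outside $\Ker z$. Then $\f$ and $\f z$ span a submodule of rank $1|1$. Pass to the quotient and repeat until $z=0$. At that point any alternating flag is invariant. Now apply Lemma~\ref{lem.flag}.

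(ii) Apply Corollary~\ref{cor.real} to $g=w-1$. The kernel contains no line, since $w=0$ on a line.

(iii) Choose a homogeneous $\e\in\m\setminus\m^2$ and put $t=w-1$. Apply Corollary~\ref{cor.real} to $g=t^sI-\e T$. Here $T=I$ if $\e$ is even. If $\e$ is odd, take $T=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for even $n$ and $T=z$ for odd $n$.

A factorization would give a submodule $U$ of $V=\Coker g$, of rank $\rho(j)$ with $0<j<2s$, with free quotient. This persists under a surjection $\La\to\CC[\e]/(\e^2)$, so we may assume $\La=\CC[\e]/(\e^2)$. Then $U\cap V\e=U\e$.

Each parity component $\bar V_\pi$ is isomorphic to $\CC[t]/(t^s)$. By the choice of $T$, it is generated by the reduction of an element $e\in V$ with $et^s=e'\e$, where $\bar e'$ generates $\bar V_{\pi+\tilde\e}$. Here $\tilde\e$ is the parity of $\e$. Suppose that $\dim\bar U_\pi=i\geq1$. Then $U$ contains a homogeneous element $et^{s-i}+v\e$, and hence also its multiple $(e'+vt^i)\e$. So $\bar U$ contains $\bar e'+\bar vt^i$, which generates $\bar V_{\pi+\tilde\e}$. Thus
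\[
\bar U_\pi\neq0\quad\Longrightarrow\quad\bar U_{\pi+\tilde\e}=\bar V_{\pi+\tilde\e}\,.
\]
We have $\bar U_0\neq0$. If $\e$ is odd, two applications give $\bar U=\bar V$. If $\e$ is even, then $\dim\bar U_0=s$, so $\dim\bar U_1\geq s-1\geq1$, and again $\bar U=\bar V$. This contradicts $j<2s$.
\end{proof}

\begin{remark}
For even $n$ and finite-dimensional $\La$, the conclusion of~\cite{LSV} does hold for a generic DT. If $\bar A$ has no multiple eigenvalues, then $A$ is diagonalizable~\cite[\S1.3]{Sh}, and Lemma~\ref{lem.flag} applies.
\end{remark}

Our last statement shows that no extension of constants can replace the polynomial, and that its degree must grow linearly with the order of $M$.

\begin{theorem}\label{thm.lower}
Let $n$ be even and $\La_1\neq0$. For every $s\geq1$, every monic $L$ of order $n$ has a DT $M$ of order $2s$ with the following property. If $Mp(L)$ is a composition of elementary DTs over some extension of $\La$, then $\deg p\geq s$.
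\end{theorem}
\begin{proof}
Take a non-zero $\beta\in\La_1$ and apply Corollary~\ref{cor.real} to
\[
g=(z-A_1)\cdots(z-A_s),\qquad A_a=\begin{pmatrix}a&\beta\\ \beta&a\end{pmatrix}.
\]
Suppose that $W=\Ker(Mp(L))$ has a filtration by lines over an extension $\La'$. By Krull's intersection theorem, we may replace $\La'$ by a finite-dimensional quotient in which $\beta\neq0$. Every generalized eigenspace of $z$ in $W$ then has a filtration by lines.

Let $a\in\{1,\dots,s\}$ and suppose that $\bar p(a)\neq0$. By~\eqref{eq.exact} and~\eqref{eq.coker}, the generalized $a$-eigenspace of $W$ is $\Coker(z-A_a)$. So $A_a$ has an eigenvector with coordinates $(1,\sigma)$ or $(\sigma,1)$, where $\sigma$ is odd. In either case the eigenvalue is $a+\beta\sigma$, and
\[
\beta+a\sigma=\sigma(a+\beta\sigma)=a\sigma\,.
\]
This gives $\beta=0$, a contradiction. Hence $\bar p$ vanishes at $1,\dots,s$.
\end{proof}

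\end{document}
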